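# A positive matrix-forest theorem for vector bundles of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forman and Kenyon expanded the Laplacian determinant of a line bundle, or an $\mathrm{SL}_2$ bundle, on a graph as a sum over cycle-rooted spanning forests. For unitary connections every term is nonnegative and gauge invariant. We prove an expansion with both properties for $\mathrm O(r)$, $\mathrm U(r)$ and $\mathrm{Sp}(r)$ connections, for every $r$. For $r=1$ it is the Forman–Kenyon formula, term by term. We deduce a coefficientwise diamagnetic inequality: every coefficient of the determinant, as a polynomial in the conductances, is minimised by the trivial connection. We also extend Kenyon's formula, with its cycle weight $2-\operatorname{Tr}w$ unchanged, to all $\mathrm{Sp}_{2r}(\mathbb C)$ connections.

## 1. Introduction

Let $G=(V,E)$ be a finite graph, with loops and multiple edges allowed, and with conductances $c_e$. Fix a possibly empty boundary $\partial\subset V$, and put $V^\circ=V\setminus\partial$ and $n=|V^\circ|$.

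A connection assigns to each oriented edge $e:x\to y$ an isomorphism $U_e$ from the fibre at $x$ to the fibre at $y$. The reversed edge carries $U_e^{-1}$. The Laplacian acts on sections vanishing on $\partial$ by
$$(\Delta f)(y)=\sum_{e:x\to y}c_e\bigl(f(y)-U_ef(x)\bigr),\qquad y\in V^\circ .$$
Every edge, including a loop, has two orientations. We write $w_\gamma$ for the holonomy of a closed walk $\gamma$.

A *unitary connection of rank $r$* has fibres $\mathbb F^r$, where $\mathbb F\in\{\mathbb R,\mathbb C,\mathbb H\}$, and unitary maps $U_e$. Then $\Delta$ is Hermitian, and $\operatorname{Det}\Delta$ denotes the product of its $rn$ eigenvalues. This is the usual determinant over $\mathbb R$ and $\mathbb C$, and the $Q$-determinant over $\mathbb H$. Rank one over $\mathbb H$ is the case of $\mathrm{SU}(2)$.

A *cycle-rooted spanning forest* (CRSF) is a spanning subgraph in which each component is either a tree with exactly one boundary vertex or a unicyclic graph with none. The main theorem of Kenyon [K, Theorem 9], stated there for $\partial=\emptyset$ and unit conductances, says that for an $\mathrm{SL}_2(\mathbb C)$ connection
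$$\operatorname{Qdet}\Delta=\sum_{F\ \mathrm{CRSF}}\ \prod_{e\in F}c_e\prod_{\gamma\text{ cycle of }F}(2-\operatorname{Tr}w_\gamma).\tag{1}$$
It extends Forman's theorem [F] for line bundles, in which the cycle weight is $2-w-w^{-1}$. For unitary connections the terms are nonnegative, which is the basis of the probabilistic applications. Kenyon asked for a combinatorial meaning of the Laplacian in higher rank [K, §14, Question 2].

### Previous results

The best higher-rank results I know are due to Kassel and Lévy.

* In [KL1, Theorem 5.1] they expand $\det\Delta$ over forests in an $r$-fold blow-up of $G$, with weights built from matrix entries. They point out that the terms are "not manifestly gauge-invariant, nor non-negative when holonomies are unitary" [KL1, §7.2].
* Their quantum spanning forests [KL2] are random subspaces with a positive, gauge-covariant density. This is an interpretation of Cauchy–Binet type. The density is itself a determinant of size $rn$, and is not evaluated in terms of cycles.
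* In [KL3], from March 2026, they give a gauge-invariant expansion over $r$-tuples of oriented CRSFs. The weights are signed sums of products of traces of holonomies.

### What is new

**Theorem 1** is a forest expansion in every rank whose terms are both gauge invariant and manifestly nonnegative. Each cycle contributes an eigenvalue of an explicit positive semidefinite matrix of size at most $r$.

**Theorem 2** says that $\operatorname{Det}\Delta-\kappa^r$ has nonnegative coefficients, where $\kappa$ is the generating polynomial of spanning forests rooted at $\partial$. The classical diamagnetic inequality (see [BFS]) gives only $\operatorname{Det}\Delta\ge\kappa^r$ at positive values of the conductances. To my knowledge the coefficientwise statement is new for $r\ge2$.

**Theorem 3** extends (1) from $\mathrm{SL}_2(\mathbb C)=\mathrm{Sp}_2(\mathbb C)$ to $\mathrm{Sp}_{2r}(\mathbb C)$, and Forman's formula to $\mathrm{GL}_r(\mathbb C)$, with one factor per cycle.

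The proof of Theorem 1 alternates two reductions, one at a loop and one at a vertex of low degree. For the trivial connection, the vertex reduction is essentially the Martin recursion for partitions into spanning trees, proved by Panzer and Yeats [PY]. Ju, Ni, Wang and Xiao [JNWX] recently used an induction of the same two-step shape to prove coefficient positivity for arborescence ratios of directed covering graphs. Theorem 3 is obtained by resumming a trace expansion of the kind proved in [KL3].

## 2. Definitions and results

### 2.1. $r$-forests

Fix total orders on $V$ and $E$. Let $m:E\to\mathbb Z_{\ge0}$ satisfy $\sum_e m_e=rn$. Let $G_m$ be the graph on $V$ with $m_e$ labelled copies of each edge $e$, ordered lexicographically. Give each vertex a *capacity* $s(v)$, initially $r$ on $V^\circ$ and $0$ on $\partial$.

A *run* dismantles $G_m$ by repeating the following moves.

**(L)** If the current graph has a loop, take the first one, say at $v$. If $s(v)=0$, the run fails. Otherwise delete the loop and decrease $s(v)$ by one.

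**(S)** If there is no loop, take the first vertex $v$ with $\deg v\le 2s(v)$. If $\deg v<s(v)$, the run fails. Otherwise choose a set of $\deg v-s(v)$ disjoint pairs of edges at $v$, and replace each pair $xv,vy$ by one edge $xy$, possibly a loop. Then delete $v$ and its $b_v=2s(v)-\deg v$ unpaired edges.

Both moves keep the number of edges equal to the total capacity. Hence $\sum_v\deg v=2\sum_v s(v)$, and the vertex required in (S) exists. Each current edge represents a trail of $G_m$, that is, a walk with no repeated edge. Current edges are ordered by the least edge of $G_m$ that they contain.

An **$r$-forest** $F$ is a choice of $m$ together with a run that removes every vertex. There are finitely many $r$-forests, and they do not depend on the connection. Put
$$c(F)=\prod_{e\in E}\frac{c_e^{m_e}}{m_e!}\ \prod_{v\in V}b_v!\,.\tag{2}$$

The closed trails deleted by (L) are the *cycles* $\gamma_1,\dots,\gamma_p$ of $F$, listed in order of deletion. The vertex $x_i$ at which $\gamma_i$ is deleted is its *base*. The trails deleted by (S) at $v$ are the *branches* starting at $v$.

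The cycles and branches partition the edges of $G_m$. At each $v\in V^\circ$, the cycles based at $v$, the branches starting at $v$ and the passages through $v$ number $r$ in total. Cycles avoid $\partial$, because a vertex of capacity zero is removed only when it is isolated.

### 2.2. Weights

Let $K$ be a positive semidefinite operator with eigenspaces $E_\lambda$. Define a measure on unit vectors by
$$\rho_K=\sum_\lambda \lambda\,\dim(E_\lambda)\,\sigma_\lambda,$$
where $\sigma_\lambda$ is the uniform probability measure on the unit sphere of $E_\lambda$. Its total mass is $\operatorname{tr}K$, and
$$\int uu^*\,\rho_K(du)=K.\tag{3}$$
Our integrands depend only on the line spanned by $u$. So when $K$ has simple spectrum, integrating against $\rho_K$ means summing over eigenlines, each weighted by its eigenvalue. Spectral projections are Borel functions of $K$, so the iterated integrals below are defined.

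Fix a unitary connection and an $r$-forest $F$. We choose unit vectors $u_1,\dots,u_p$ in turn, with $u_i$ in the fibre at $x_i$. Given $u_1,\dots,u_{i-1}$, let
$$S^i_x=\{u_j: j<i,\ x_j=x\}^\perp$$
in the fibre at $x$, and let $P^i_x$ be the orthogonal projection onto $S^i_x$. If $\gamma_i$ follows edges $e_1,\dots,e_\ell$ through vertices $v_0=x_i,v_1,\dots,v_\ell=x_i$, set
$$\hat w_i=P^i_{v_\ell}U_{e_\ell}P^i_{v_{\ell-1}}\cdots P^i_{v_1}U_{e_1}P^i_{v_0},\qquad K_i=2-\hat w_i-\hat w_i^*,\tag{4}$$
as operators on $S^i_{x_i}$.

Thus $\hat w_i$ is the holonomy of $\gamma_i$, with the directions used by earlier cycles projected out. It is a contraction, so $0\le K_i\le4$. Reversing $\gamma_i$ does not change $K_i$. The **weight** of $F$ is
$$\omega(F)=\int\rho_{K_1}(du_1)\int\rho_{K_2}(du_2)\cdots\int\rho_{K_p}(du_p),\tag{5}$$
with $\omega(F)=1$ if $F$ has no cycles. When the spectra are simple, $\omega(F)$ is the sum of $\lambda_1\cdots\lambda_p$ over all successive choices of an eigenvalue $\lambda_i$ of $K_i$.

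### 2.3. The positive expansion

**Theorem 1.** *For every unitary connection of rank $r$ over $\mathbb R$, $\mathbb C$ or $\mathbb H$,*
$$\operatorname{Det}\Delta=\sum_{F\ r\text{-forest}}c(F)\,\omega(F).\tag{6}$$
*Moreover:*

1. *The weight $\omega(F)$ is nonnegative and gauge invariant. It depends only on the connection along the cycles of $F$.*
2. *If no cycle of $F$ visits the base of another, for example if the cycles are vertex-disjoint, then*
$$\omega(F)=\prod_{\gamma}\bigl(2r-2\operatorname{Re}\operatorname{tr}w_\gamma\bigr).$$
3. *For $r=1$, the nonzero terms of (6) are exactly those of Forman's formula (over $\mathbb R$ or $\mathbb C$) and of Kenyon's formula (1) (over $\mathbb H$).*

For $r\ge2$ the set of $r$-forests depends on the chosen orders, and (6) holds for every choice. We do not claim that each individual weight is a polynomial in the connection.

Let $\Delta_0$ be the scalar Laplacian with the same boundary. By the matrix-tree theorem, $\kappa=\det\Delta_0$ is the generating polynomial of *rooted forests*, meaning spanning forests with exactly one boundary vertex in each component.

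**Theorem 2 (coefficientwise diamagnetic inequality).** *For every unitary connection of rank $r$,*
$$\operatorname{Det}\Delta=\kappa^r+\sum_{F\text{ with at least one cycle}}c(F)\,\omega(F).\tag{7}$$
*In particular, the coefficient of $\prod_e c_e^{m_e}$ in $\operatorname{Det}\Delta$ is at least the number of ordered $r$-tuples of rooted forests that together use each edge $e$ exactly $m_e$ times. The trivial connection attains all these bounds simultaneously.*

**Example A.** Let $G=K_4$ with one boundary vertex, $r=2$ and $m\equiv1$. The runs without cycles have total multiplicity $\sum\prod_v b_v!=12$, the number of ordered partitions of $K_4$ into two spanning trees. There is one further run, whose cycle is the interior triangle. So the coefficient of $\prod_e c_e$ is $12+(4-2\operatorname{Re}\operatorname{tr}w)$.

**Example B.** Let $G$ be an $n$-cycle with a loop at each vertex, and take $\partial=\emptyset$, $r=2$ and $m\equiv1$. Let $U_i$ be the transport into vertex $i$ along the $n$-cycle. Let $a_i$ be the holonomy of the loop at $i$, and put $K_i=2-a_i-a_i^*$.

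There is a single run, whose cycles are the $n$ loops followed by the $n$-cycle. By (3), its weight is
$$2\prod_{i=1}^n\operatorname{tr}K_i-2\operatorname{Re}\operatorname{tr}\bigl(K_n^\#U_n\cdots K_1^\#U_1\bigr),\qquad K^\#=(\operatorname{tr}K)I-K .$$

**Remark.** The product in Theorem 1(2) cannot serve as the weight of every term of a positive expansion. Take one vertex with one loop, $\mathbb F=\mathbb C$ and $r\ge2$. The function $\det(2-w-w^{-1})$ vanishes at $w=\operatorname{diag}(e^{i\theta},1,\dots,1)$. If $\theta/\pi$ is irrational, all the factors $2r-2\operatorname{Re}\operatorname{tr}w^j$ with $j\ne0$ are positive there. So the determinant is not a nonnegative combination of products of such factors.

### 2.4. Non-unitary connections

Without unitarity there is no positivity to preserve, and we can use a pure product weight. Replace (L) and (S) by the following single move, in which a loop counts twice in the degree.

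**(S′)** Take the first vertex $v$ with $\deg v\le2s(v)$. If $\deg v<s(v)$, the run fails. Otherwise choose a set of $\deg v-s(v)$ disjoint pairs of half-edges at $v$, leaving $b_v=2s(v)-\deg v$ half-edges unpaired. Joining along the pairs assembles the edges at $v$ into trails.

* If some trail has both ends at unpaired half-edges of $v$, the run fails.
* Trails closed up by the pairs are deleted and called *cycles*.
* Trails with one end at an unpaired half-edge of $v$ are deleted and called *branches*.
* The remaining trails become edges, and $v$ is deleted.

Each pair, and each unpaired half-edge, reduces the number of surviving open trails by one. So the move removes $s(v)$ edges in all, and the number of edges again stays equal to the total capacity. Call a choice of $m$ with a complete run of (S′) an **unrestricted $r$-forest**, and define $c(F)$ by (2).

For an $\mathrm{Sp}_{2r}(\mathbb C)$ connection, let $J$ be the direct sum of the symplectic forms on the fibres over $V^\circ$. Then $J\Delta$ is antisymmetric, and we put $\operatorname{Qdet}\Delta=\operatorname{Pf}(J\Delta)/\operatorname{Pf}(J)$.

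**Theorem 3.** *For every $\mathrm{Sp}_{2r}(\mathbb C)$ connection,*
$$\operatorname{Qdet}\Delta=\sum_{F\text{ unrestricted }r\text{-forest}}c(F)\prod_{\gamma\text{ cycle of }F}(2-\operatorname{Tr}w_\gamma).$$
*For every $\mathrm{GL}_r(\mathbb C)$ connection, $\det\Delta$ is given by the same sum with cycle weight $2-\operatorname{Tr}w_\gamma-\operatorname{Tr}w_\gamma^{-1}$. For $r=1$, the nonzero terms are exactly those of Kenyon's and Forman's formulas.*

## 3. Two reductions

We use two standard properties of $\operatorname{Det}$ on Hermitian operators. On the zero space, $\operatorname{Det}=1$.

**(D1)** In dimension $N$, $\operatorname{Det}$ is a homogeneous real polynomial of degree $N$.

**(D2)** If $A$ is invertible, then
$$\operatorname{Det}\begin{pmatrix}A&B\\B^*&D\end{pmatrix}=\operatorname{Det}A\cdot\operatorname{Det}(D-B^*A^{-1}B).$$

Over $\mathbb H$, (D1) follows from the Pfaffian formula for the $Q$-determinant [K, Theorem 8]. The square of (D2) is the Schur complement formula for the associated complex matrices. Both sides of (D2) are positive on the open set of positive definite operators, so they agree there, and hence agree as rational functions.

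The reductions do not preserve the class of unitary connections, so we enlarge it. A **network** $\mathcal N$ consists of:

* a finite graph;
* a finite-dimensional Hilbert space $S_v$ over $\mathbb F$, possibly zero, at each vertex;
* a contraction $T_e:S_x\to S_y$ for each oriented edge $e:x\to y$, with the reversed edge carrying $T_e^*$.

We require that the number of edges equal $N=\sum_v\dim S_v$. For an edge $e:x\to y$, let $L_e$ be the Hermitian operator on $\bigoplus_vS_v$ with quadratic form
$$|f(x)|^2+|f(y)|^2-2\operatorname{Re}\langle f(y),T_ef(x)\rangle.\tag{8}$$
It does not depend on the orientation of $e$. Using square brackets for coefficient extraction, define
$$W(\mathcal N)=\Bigl[\prod_e t_e\Bigr]\operatorname{Det}\Bigl(\sum_e t_eL_e\Bigr).$$
The empty network has $W=1$.

**Lemma 4 (removing a loop).** *Let $a$ be a loop at $v$, and let $K=2-T_a-T_a^*$ on $S_v$. For a unit vector $u\in S_v$, form $\mathcal N_u$ by deleting $a$, replacing $S_v$ by $S_v\cap u^\perp$, and compressing all the maps $T_e$ to the new spaces. Then*
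$$W(\mathcal N)=\int W(\mathcal N_u)\,\rho_K(du).$$
*In particular, $W(\mathcal N)=0$ if $S_v=0$.*

*Proof.* Let $M$ be Hermitian on $\bigoplus_xS_x$, and let $M_u$ be its compression to $u^\perp$. When $M_u$ is invertible, (D2) with $A=M_u$ gives
$$\operatorname{Det}(M+t\,uu^*)=\operatorname{Det}M+t\operatorname{Det}M_u .$$
By continuity this holds for all $M$.

The operator $L_a$ is $K$, extended by zero, and $K\ge0$ because $T_a$ is a contraction. A directional derivative is linear in the direction, so (3) gives
$$[t]\operatorname{Det}(M+tL_a)=\int\operatorname{Det}M_u\ \rho_K(du).$$
Take $M=\sum_{e\ne a}t_eL_e$. The restriction of the form (8) to $u^\perp$ is the form (8) for the compressed map, which is again a contraction. Extracting the coefficient of $\prod_{e\neq a}t_e$ proves the lemma. ∎

The next lemma is the key step. Eliminating a vertex by the star–mesh transformation creates denominators and extra diagonal terms. At a vertex of low degree the denominators cancel, and the extra terms do not contribute to $W$.

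**Lemma 5 (splitting a vertex).** *Let $v$ be a vertex without loops, of degree $d$, and let $s=\dim S_v$. Assume $d\le2s$. Let the edges at $v$ be $e_i:y_i\to v$, with maps $T_i$, for $1\le i\le d$.*

*If $d<s$, then $W(\mathcal N)=0$. Otherwise*
$$W(\mathcal N)=(2s-d)!\sum_\pi W(\mathcal N_\pi),$$
*where $\pi$ runs over the sets of $d-s$ disjoint pairs in $\{1,\dots,d\}$. The network $\mathcal N_\pi$ is obtained by deleting $v$ and its edges and adding, for each $\{i,j\}\in\pi$, an edge $y_i\to y_j$ with map $T_j^*T_i$.*

*Proof.* If $d=0$, then either $s>0$ and the determinant vanishes, or $s=0$ and deleting $v$ changes nothing. Assume $d\ge1$.

Write $t_i=t_{e_i}$, $C=t_1+\dots+t_d$ and $f_i=f(y_i)$, and take $t_1,\dots,t_d>0$. The diagonal block of $\sum_e t_eL_e$ at $v$ is $C$ times the identity. In its Schur complement, the edges at $v$ contribute the quadratic form
$$\begin{aligned}\sum_it_i|f_i|^2-\frac1C\Bigl|\sum_it_iT_if_i\Bigr|^2
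={}&\sum_{i<j}\frac{t_it_j}{C}\Bigl(|f_i|^2+|f_j|^2-2\operatorname{Re}\langle f_j,T_j^*T_if_i\rangle\Bigr)\\
&+\sum_i\frac{t_i^2}{C}\bigl(|f_i|^2-|T_if_i|^2\bigr).\end{aligned}$$
This identity follows from $t_i=(t_i^2+\sum_{j\ne i}t_it_j)/C$. It does not require the vertices $y_i$ to be distinct.

The first bracket on the right is the form (8) of an edge with map $T_j^*T_i$. Call its operator $L_{ij}$, and call the operator of the second bracket $R_i$. Let $E'$ be the set of the $N-d$ edges not incident to $v$. By (D1), the polynomial
$$\operatorname{Det}\Bigl(\sum_{e\in E'}t_eL_e+\sum_{i<j}\alpha_{ij}L_{ij}+\sum_i\beta_iR_i\Bigr),$$
computed on $\bigoplus_{x\ne v}S_x$, is homogeneous of degree $N-s$. Let $Q(\alpha,\beta)$ be its coefficient of $\prod_{e\in E'}t_e$. Then $Q=0$ if $d<s$, and otherwise $Q$ is homogeneous of degree $d-s$. By (D2),
$$\Bigl[\prod_{e\in E'}t_e\Bigr]\operatorname{Det}\Bigl(\sum_et_eL_e\Bigr)
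=C^s\,Q\Bigl(\frac{t_it_j}C,\frac{t_i^2}C\Bigr)
=C^{2s-d}\,Q(t_it_j,\,t_i^2).$$
This proves the case $d<s$.

Since $d\le2s$, both factors in the last expression are polynomials. We extract the coefficient of $t_1\cdots t_d$. A monomial of $Q$ contributes nothing if it contains some $\beta_i$, or two factors $\alpha$ with a common index, because it then becomes divisible by some $t_i^2$.

The remaining monomials are $\prod_{\{i,j\}\in\pi}\alpha_{ij}$, with $\pi$ as in the statement. By definition, the coefficient of such a monomial in $Q$ is $W(\mathcal N_\pi)$. Exactly $2s-d$ indices are not covered by $\pi$, and the product of their variables has coefficient $(2s-d)!$ in $C^{2s-d}$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of the expansion (6)

The polynomial $\operatorname{Det}\Delta$ is homogeneous of degree $rn$ in the conductances. Fix $m$ with $\sum_e m_e=rn$.

Make $G_m$ into a network $\mathcal N_m$ as follows. Take $S_v=\mathbb F^r$ on $V^\circ$ and $S_v=0$ on $\partial$. Each copy of $e$ carries $U_e$ if both ends of $e$ lie in $V^\circ$, and carries the zero map otherwise. The operator $\sum t_{e,j}L_{e,j}$ of this network is $\Delta$ evaluated at $c_e=t_{e,1}+\dots+t_{e,m_e}$. Therefore
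$$\Bigl[\prod_ec_e^{m_e}\Bigr]\operatorname{Det}\Delta=\frac{W(\mathcal N_m)}{\prod_em_e!}.\tag{9}$$

Evaluate $W(\mathcal N_m)$ by applying Lemma 4 whenever move (L) applies and Lemma 5 whenever move (S) applies, with $s(v)=\dim S_v$. The graph and the dimensions evolve exactly as in §2.1. In particular, their evolution does not depend on the vectors $u$, so the finite sums over pairings can be moved outside the integrals.

Failed runs contribute zero, by the two lemmas. A complete run ends at the empty network. It contributes $\prod_vb_v!$ times an iterated integral, with one measure $\rho_K$ for each cycle.

It remains to identify these operators $K$. Put $S^i_x=0$ and $P^i_x=0$ for $x\in\partial$. We claim that whenever exactly $i-1$ cycles have been deleted:

* the space at each surviving vertex $x$ is $S_x^i$;
* a current edge representing the trail $(v_0,e_1,v_1,\dots,e_\ell,v_\ell)$ carries the map
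$$P^i_{v_\ell}U_{e_\ell}P^i_{v_{\ell-1}}\cdots P^i_{v_1}U_{e_1}P^i_{v_0}.$$

This holds initially. Move (S) preserves it, since that move composes the maps of concatenated trails. Move (L) at $v$ shrinks the space at $v$ and compresses the maps of the trails that end at $v$. All intermediate vertices of current trails have already been removed, so none of them is $v$, and the intermediate projections are unchanged. This proves the claim.

The operator used at the $i$th loop is therefore the operator $K_i$ of (4), and the iterated integral is $\omega(F)$. With (9), this proves (6). ∎

### Proof of parts 1–3

**Part 1.** The measures in (5) are nonnegative, and (4) involves only edges of cycles. A gauge transformation $(g_x)$, together with the substitution $u_i\mapsto g_{x_i}u_i$, conjugates $P^i_x$ by $g_x$ and $K_i$ by $g_{x_i}$. Since $\rho_{gKg^{-1}}$ is the image of $\rho_K$ under $g$, the weight is unchanged.

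**Part 2.** Under the hypothesis, all the projections in (4) are identities. So $K_i=2-w_{\gamma_i}-w_{\gamma_i}^*$ does not depend on the earlier vectors, and $\omega(F)=\prod_i\operatorname{tr}K_i$.

**Part 3.** Let $r=1$. Every move is then forced. It deletes an isolated vertex of capacity zero, deletes a leaf, suppresses a vertex of degree two, or deletes a loop.

Define the *excess* of a component to be its number of edges minus its total capacity. No move disconnects a component or changes its excess, and a component can disappear only if its excess is zero. So a complete run exists only if all excesses are zero.

Conversely, a run can fail only at an isolated vertex of capacity one, or at a loop on a vertex of capacity zero. The component has excess $-1$ in the first case and excess at least $1$ in the second. So if all excesses are zero, there is exactly one complete run.

All excesses are zero precisely when $G_m$ is a CRSF. The cycles of the run are then the cycles of $G_m$, and every $b_v!$ equals one. If some $m_e\ge2$, two copies of $e$ form a cycle with trivial holonomy, and the weight is zero by part 2. The remaining terms are indexed by the CRSFs of $G$, with cycle weight $2-2\operatorname{Re}w$. Over $\mathbb R$ and $\mathbb C$ this is $2-w-w^{-1}$. Over $\mathbb H$ it is $2-\operatorname{Tr}w$, with $w$ viewed in $\mathrm{SU}(2)$. ∎

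### Proof of Theorem 2

Apply (6) to the trivial connection, for which $\operatorname{Det}\Delta=\kappa^r$. If $F$ has a cycle, then $\hat w_1=w_{\gamma_1}=I$, since no direction has yet been projected out. Hence $K_1=0$ and $\omega(F)=0$. It follows that
$$\sum_{F\text{ without cycles}}c(F)=\kappa^r .$$
For an arbitrary connection, these same $r$-forests still have weight one. This gives (7), and the inequality follows from $\omega\ge0$. ∎

### Consequences

**Corollary 6.** *For any boundary, possibly empty, and any unitary connection of rank $r$, the polynomial*
$$\operatorname{Det}(z+\Delta)-\det(z+\Delta_0)^r$$
*has nonnegative coefficients in $z$ and the $c_e$. Hence, for nonnegative conductances, the trivial connection minimises every elementary symmetric function of the eigenvalues of $\Delta$.*

*Proof.* Add a new boundary vertex, joined to each vertex of $V^\circ$ by an edge of conductance $z$, and apply Theorem 2. ∎

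**Corollary 7.** *Let $\tilde G\to G$ be an $r$-sheeted covering, and fix $m$. Consider the spanning forests of $\tilde G$ that are rooted at the preimage of $\partial$ and contain exactly $m_e$ lifts of each edge $e$. Their number is at least the corresponding number for the trivial covering.*

*Proof.* The Dirichlet Laplacian of $\tilde G$ is the Laplacian of a connection on $G$ by permutation matrices. Apply the matrix-tree theorem and Theorem 2. ∎

Theorem 1 also extends Kenyon's probability measures to every rank. If all $c_e>0$ and $\Delta$ is invertible, then
$$\mathbb P(F)=c(F)\,\omega(F)/\operatorname{Det}\Delta$$
is a gauge-invariant probability measure on $r$-forests.

Over $\mathbb R$ or $\mathbb C$, write $\Delta=B^*B$, where $(Bf)(e)=\sqrt{c_e}\,(f(y)-U_ef(x))$ for one chosen orientation $e:x\to y$ of each edge. Let $\Pi=B\Delta^{-1}B^*$ and $Z=\bigoplus_ez_eI_r$. Then (6) gives
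$$\mathbb E\prod_ez_e^{m_e}=\frac{\det(B^*ZB)}{\det(B^*B)}=\det\bigl(I+(Z-I)\Pi\bigr).$$
So the edge multiplicities are the block counts of the determinantal process with kernel $\Pi$. The measure $\mathbb P$ supplements them with a decomposition into cycles and branches.

## 5. Proof of Theorem 3

We treat both cases together. In the symplectic case put $\mathcal D=\operatorname{Qdet}$ and $\tau(\gamma)=\frac12\operatorname{Tr}w_\gamma$. In the general linear case put $\mathcal D=\det$ and $\tau(\gamma)=\operatorname{Tr}w_\gamma$. A symplectic matrix and its inverse have the same trace, so in both cases the claimed cycle weight is
$$(1-\tau(\gamma))+(1-\tau(\gamma^{-1})).\tag{10}$$

As in (9), it suffices to work on $G_m$, with a separate conductance $t_e$ on each edge. We must show that the coefficient $W$ of $\prod_et_e$ in $\mathcal D(\Delta)$ is the sum, over complete runs of (S′), of $\prod_vb_v!$ times the product of the weights (10).

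**Step 1: a trace expansion** (compare [KL3]). Write $\Delta=D-A$. Here $D$ is the scalar $d_v$ on the fibre at $v$, and $d_v$ is the sum of the conductances of the half-edges at $v$.

For the moment, treat the $d_v$ as independent variables. As formal power series in the $t_e$,
$$\mathcal D(D-A)=\prod_{v\in V^\circ}d_v^{\,r}\cdot\exp\Bigl(-\varepsilon\sum_{j\ge1}\frac1j\operatorname{Tr}\bigl((D^{-1}A)^j\bigr)\Bigr),$$
where $\varepsilon=\frac12$ in the symplectic case and $\varepsilon=1$ otherwise. For $\operatorname{Qdet}$ this holds because both sides have square $\det(D-A)$ and the same constant term.

Work modulo all the $t_e^2$. Only closed trails survive in the exponent, and a directed closed trail of length $j$ has $j$ starting points. Hence
$$\mathcal D(D-A)\equiv\sum_R\ \prod_{\gamma\in R}\Bigl(-\tau(\gamma)\prod_{e\in\gamma}t_e\Bigr)\prod_{v\in V^\circ}d_v^{\,r-k_v(R)}.$$
The sum is over sets $R$ of edge-disjoint directed closed trails in $V^\circ$, and $k_v(R)$ counts their passages through $v$. The left side is a polynomial in the $d_v$. So the terms with some $k_v(R)>r$ cancel, and we discard them.

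Now substitute the values of the $d_v$. Extracting the coefficient of $\prod_et_e$ assigns each edge outside $R$ to one of its two ends, which we regard as its tail. This gives
$$W=\sum_{(O,R)}\ \prod_{\gamma\in R}(-\tau(\gamma))\prod_{v}\bigl(s(v)-k_v(R)\bigr)!\,.\tag{11}$$
Here $O$ runs over the orientations of $G_m$ with out-degree $s(v)$ at every $v$. The set $R$ runs over the sets of edge-disjoint closed trails directed along $O$.

**Step 2: expanding the forest sum.** Expanding the factors (10) amounts to choosing an orientation of each cycle and a subset $R$ of the cycles. Such a choice has weight $\prod_{\gamma\in R}(-\tau(\gamma))$.

Orient each branch away from the vertex at which it is deleted. We obtain an orientation $O$ of $G_m$. At $v$, each pair contains one outgoing half-edge, and each unpaired half-edge is outgoing. Any half-edge at $v$ that was deleted earlier is the far end of a branch, so it is incoming. Thus $v$ has out-degree $s(v)$.

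Call a run *compatible* with $(O,R)$ if the following two conditions hold whenever a vertex $v$ is removed:

* every incoming half-edge still present at $v$ is paired with an outgoing one;
* the pairs include all the passages of $R$ through $v$.

The terms of the expanded forest sum correspond bijectively to the triples consisting of $O$, $R$ and a compatible run. By (11), it remains to show that for fixed $(O,R)$,
$$\sum_{\text{compatible runs}}\ \prod_vb_v!=\prod_v\bigl(s(v)-k_v(R)\bigr)!\,.\tag{12}$$

**Step 3: counting compatible runs.** In a compatible move all trails are directed and all unpaired half-edges are outgoing. So no trail has two unpaired ends. The move deletes only incoming half-edges at the other vertices, so every surviving vertex $x$ keeps out-degree $s(x)$. In particular, a compatible run never fails. No edge of $R$ enters a branch, so the passages of $R$ through surviving vertices are preserved.

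Suppose that $v$ is about to be removed. Write $s=s(v)$ and $k=k_v(R)$, and let $q=\deg v-s$ be its current in-degree. Then $k\le q\le s$.

A compatible move is an injection of the $q-k$ incoming half-edges outside $R$ into the $s-k$ outgoing half-edges outside $R$. There are $(s-k)!/(s-q)!$ such injections, and each has $b_v!=(s-q)!$. The total for this move is therefore $(s-k)!$, whatever the earlier choices were. Induction on the number of remaining vertices proves (12), and with it both formulas.

Finally, let $r=1$. Move (S′) then deletes an isolated boundary vertex, deletes a leaf, suppresses a vertex of degree two, or deletes a vertex whose only edge is a loop. The excess argument of §4 applies again. It identifies the nonzero terms with those indexed by the CRSFs of $G$. ∎

## References

[BFS] D. Brydges, J. Fröhlich and E. Seiler, *On the construction of quantized gauge fields. I. General results*, Ann. Physics 121 (1979), 227–284.

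[F] R. Forman, *Determinants of Laplacians on graphs*, Topology 32 (1993), 35–46.

[JNWX] M. Ju, J. Ni, K. Wang and Y. Xiao, *Coefficient positivity for arborescence ratios of covering digraphs*, arXiv:2610.31980 (2026).

[KL1] A. Kassel and T. Lévy, *A colourful path to matrix-tree theorems*, Algebraic Combinatorics 3 (2020); arXiv:1903.02491.

[KL2] A. Kassel and T. Lévy, *Determinantal probability measures on Grassmannians*, Ann. Inst. Henri Poincaré D 9 (2022); arXiv:1910.06312.

[KL3] A. Kassel and T. Lévy, *Trace identities for quiver representations*, arXiv:2603.22156 (2026).

[K] R. Kenyon, *Spanning forests and the vector bundle Laplacian*, Ann. Probab. 39 (2011), 1983–2017.

[PY] E. Panzer and K. Yeats, *Feynman symmetries of the Martin and $c_2$ invariants of regular graphs*, arXiv:2304.05299.
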